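\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\T}{\mathbb{T}^+}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of Newman's Criterion for Stable Synchronisation in Random Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Newman showed that a memoryless random dynamical system on a compact metric space is stably synchronising exactly when (i)~it has a smallest invariant set $K$, (ii)~distinct points of $K$ can be brought closer together, and (iii)~with positive probability some point of $K$ is asymptotically stable. We give a short proof, in discrete and continuous time, by considering the probability $h(x,y)$ that $x$ and $y$ lie in a common contracting open set. Either $h$ is identically~1, or its zeros form an invariant set of the two-point motion. Conditions (i) and (ii) force any such set to contain the diagonal of $K$, and condition (iii) forbids this. Synchronisation and stability are obtained together, without ergodic theory or stopping times.
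\end{abstract}

\setcounter{section}{-1}

\section{Introduction and Review}

We begin by recalling the theorem to be proved. We then review the closest earlier work and compare its methods with ours, outlining the proof as we do so.

The rest of the paper is arranged as follows. Section~1 fixes the setting. Section~2 defines stable synchronisation and proves the probabilistic step (Proposition~\ref{dichotomy}). Section~3 proves the topological step (Lemma~\ref{diagonal}) and combines the two.

\subsection{Stable Synchronisation and Newman's Result}

A random dynamical system (RDS) moves all points of a phase space using one realisation of a noise process. It is \emph{synchronising} if the trajectories of any two given points almost surely approach each other. A point is \emph{asymptotically stable}, under a given realisation, if the images of one of its neighbourhoods have diameter tending to~0. A synchronising RDS is \emph{stably synchronising} if each given point is almost surely asymptotically stable.

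Negative Lyapunov exponents typically provide some asymptotically stable points. The main theorem of [New14] says what more is needed to reach stable synchronisation. Throughout, an \emph{invariant set} is a non-empty closed deterministic set that is almost surely mapped into itself.

\begin{theo}[Newman]
Let $\varphi$ be a memoryless RDS on a compact metric space, and let $\rho$ be a stationary probability measure. Then $\varphi$ is stably synchronising if and only if
\begin{enumerate}[(i)]
\item $\rho(C)=1$ for every invariant set $C$;
\item for any two distinct points of $\supp\rho$, the distance between their trajectories falls below its initial value with positive probability; and
\item with positive probability, some point of $\supp\rho$ is asymptotically stable.
\end{enumerate}
Furthermore, if $\varphi$ is synchronising then it has no stationary probability measure besides $\rho$.
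\end{theo}

We will prove both this statement and its measure-free form, Theorem~3.2.1 of [New14]. No result of [New14] is assumed. (Our references to that paper are to the arXiv version.)

\subsection{A Review of Earlier Work}

Condition (ii) goes back to Baxendale and Stroock [BS88]. Baxendale ([Bax91], Theorem~4.10) combined it with negative Lyapunov exponents to obtain synchronisation for non-degenerate stochastic differential equations on compact manifolds.

For i.i.d.\ continuous maps of a compact metric space, Malicet ([Mal17], Proposition~4.18) showed that synchronisation is equivalent to proximality, provided that every point is already known to be almost surely asymptotically stable. See also Section~3.5 of [BM24] and, for exponential rates, Proposition~1.1 of [GS23]. In Newman's theorem this proviso is part of the conclusion. Malicet's proof passes through the ergodic stationary measures of the two-point motion. Section~4 of [Mal17] also has a zero--one principle for backward-invariant random open sets, with a hypothesis on ergodic stationary measures. That principle is the closest precedent we know for Proposition~\ref{dichotomy}.

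The observation that trajectories can synchronise if they can jointly enter an open set that can contract is used by Homburg [Hom13], and by Newman [New20] in a criterion for synchronisation of almost all trajectories. Both papers combine it with Le~Jan's theorem on atomic random invariant measures.

\subsection{Comparison of Newman's Proof with the Present Proof}

The difficulty lies in the sufficiency of the three conditions. Write $K$ for the smallest invariant set. The proof in [New14] has four stages.
\begin{enumerate}[(1)]
\item A geometric estimate along recursively chosen random times shows that trajectories almost surely visit each open set meeting $K$ (Lemma~1.2.7 and Corollary~1.2.9 there).
\item The Krylov--Bogolyubov theorem, ergodic decomposition and ergodicity of the skew product give one almost surely stable point of $K$ (Lemma~2.2.13).
\item A substitute for the strong Markov property shows that every point is almost surely stable and attracted to $K$ (Lemma~2.2.15 and Theorem~2.2.14).
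\item This attraction identifies the diagonal of $K$ as the only minimal set of the two-point motion. The arguments of (1) and (3) are then applied again, to pairs.
\end{enumerate}

We dispense with stages (1)--(3). Let $h(x,y)$ be the probability that \emph{one} open set containing both $x$ and $y$ contracts. Then $h\equiv1$ gives synchronisation and stability at once. Since $h$ is lower semicontinuous, it is bounded away from~0 as soon as it has no zeros, and L\'evy's zero--one law then gives $h\equiv1$. Thus we never need to show that a trajectory almost surely reaches any particular place. We only need to exclude zeros of $h$, and these would form an invariant set of pairs. Taking coordinate projections shows, from (i) and (ii) alone, that such a set contains the diagonal of $K$, contrary to (iii).

Several ingredients are borrowed. One-point versions of the superharmonicity of $h$ and of the invariance of its zero set are Lemma~2.2.5 and Proposition~2.2.9 of [New14]. Projections of invariant sets appear in Lemma~1.2.4 there, although they serve a different purpose. Using L\'evy's law to turn a uniform lower bound into probability one is a classical device. The routine material (Sections~1 and~2.1, measurability, and necessity of the conditions) follows [New14] and is included for completeness. Our contribution is the shorter route to sufficiency.

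\section{Memoryless Random Dynamical Systems}

Throughout, $(X,d)$ is a non-empty compact metric space, and the time set $\T$ is $\{0,1,2,\ldots\}$ or $[0,\infty)$. For $A\subset X$ put $\Delta_A:=\{(x,x):x\in A\}$.

\subsection{Basic definitions}

Let $(\Omega,\F,\PP)$ be a probability space with a filtration $(\F_t)_{t\in\T}$, and put $\F_\infty:=\sigma(\bigcup_t\F_t)$. Let $(\theta^t)_{t\in\T}$ be a semigroup of $\PP$-preserving maps of $\Omega$, with $\theta^0$ the identity and $\theta^t$ being $(\F_{s+t},\F_s)$-measurable for all $s,t$. We assume that the noise is \emph{memoryless}: for each $t$, the $\sigma$-algebras $\F_t$ and $(\theta^t)^{-1}\F_\infty$ are independent.

\begin{defi}
An \emph{RDS} on $X$ is a family of continuous maps $\varphi(t,\omega):X\to X$, for $t\in\T$ and $\omega\in\Omega$, such that
\begin{enumerate}[(a)]
\item for each $t$, $\varphi(t,\omega)x$ is an $\F_t\otimes\mathcal{B}(X)$-measurable function of $(\omega,x)$;
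\item $\varphi(0,\omega)=\mathrm{id}$ and $\varphi(t+s,\omega)=\varphi(s,\theta^t\omega)\circ\varphi(t,\omega)$ for all $s,t,\omega$;
\item every trajectory $t\mapsto\varphi(t,\omega)x$ is right-continuous.
\end{enumerate}
\end{defi}

This includes the c\`adl\`ag systems of [New14]. We fix an RDS $\varphi$ and write $x_t$ for the random variable $\omega\mapsto\varphi(t,\omega)x$. For $z=(x,y)\in X^2$ we write $z_t:=(x_t,y_t)$. This defines an RDS on $X^2$, the \emph{two-point motion}.

We will use two textbook facts about conditioning.
\begin{itemize}
\item[(P1)] If $\xi$ is an $\F_t$-measurable random element, $\eta$ is a random element independent of $\F_t$, and $F$ is bounded and jointly measurable, then $\E[F(\eta,\xi)\mid\F_t]=f(\xi)$ almost surely, where $f(z):=\E F(\eta,z)$. This is a form of Fubini's theorem.
\item[(P2)] If $A\in\F_\infty$, then $\PP(A\mid\F_n)\to\ind_A$ almost surely as $n\to\infty$ through the integers. This is L\'evy's zero--one law ([Wil91], Section~14.2).
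\end{itemize}

\subsection{Invariance of sets}

\begin{defi}
A non-empty closed set $C\subset X$ is \emph{invariant} if $\PP(x_t\in C)=1$ for all $x\in C$ and $t\in\T$. An invariant set is \emph{minimal} if it has no invariant proper subset. Invariant subsets of $X^2$ are defined in the same way, using the two-point motion.
\end{defi}

If $C$ is invariant then, almost surely, $\varphi(t,\omega)C\subset C$ for all $t$ simultaneously. Indeed, outside one null set a countable dense subset of $C$ is mapped into $C$ at all rational times, and continuity in space and right-continuity in time do the rest. Note the following.
\begin{itemize}
\item[(I1)] A non-empty intersection of invariant sets is invariant. (By second countability, it is the intersection of countably many of them.)
\item[(I2)] The diagonal $\Delta_X$ is invariant, as is the product of two invariant subsets of $X$. Both coordinate projections of an invariant set $C\subset X^2$ are invariant. (They are compact, and each of their points is a coordinate of a pair whose trajectory almost surely stays in $C$.)
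\item[(I3)] Every invariant set contains a minimal one, by (I1), compactness and Zorn's lemma. So an invariant set $K\subset X$ is the only minimal set if and only if it lies in every invariant subset of $X$.
\end{itemize}

\subsection{Stationary measures}

A Borel probability measure $\rho$ on $X$ is \emph{stationary} if $\int\E g(x_t)\,\rho(dx)=\int g\,d\rho$ for all $t\in\T$ and all continuous $g:X\to\mathbb{R}$. We need such measures only for the version of the theorem that mentions them.

\begin{lemma}\label{support}
The support of a stationary probability measure $\rho$ is invariant.
\end{lemma}

\begin{proof}
Take $g:=d(\cdot,\supp\rho)$. The function $x\mapsto\E g(x_t)$ is non-negative, is continuous by dominated convergence, and has $\rho$-integral $\int g\,d\rho=0$. So it vanishes on $\supp\rho$.
\end{proof}

\section{Synchronisation and Stability}

\subsection{Stable synchronisation}

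A non-empty set $V\subset X$ \emph{contracts under $\omega$} if $\diam\varphi(t,\omega)V\to0$ as $t\to\infty$. Let $E_V$ be the set of such $\omega$. Then $E_V\in\F_\infty$, because $\sup\{d(x_t,y_t):x,y\in V,\ t\geq n\}$ is unchanged if $t$ is restricted to the rationals and $x,y$ to a countable dense subset of $V$.

\begin{defi}
A point is \emph{asymptotically stable under $\omega$} if it has a neighbourhood that contracts under $\omega$. The RDS is \emph{synchronising} if $\PP(d(x_t,y_t)\to0)=1$ for all $x,y\in X$. It is \emph{stably synchronising} if, in addition, each $x\in X$ is almost surely asymptotically stable.
\end{defi}

\begin{rmk}
The introduction of [New14] expresses the additional requirement uniformly: for each $\varepsilon>0$ there is $\delta>0$ such that $\PP(E_V)\geq1-\varepsilon$ whenever $\diam V<\delta$. This implies our version, on taking $V$ to be a small ball. Conversely, our version gives each point an open ball $B$ around it with $\PP(E_B)\geq1-\varepsilon$, and we may take $\delta$ to be a Lebesgue number of the resulting cover.
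\end{rmk}

\begin{lemma}\label{unique}
Suppose that $\varphi$ is synchronising and $\rho$ is stationary. Then $\rho$ is the only stationary probability measure, and $\rho(C)=1$ for every invariant set $C\subset X$.
\end{lemma}

\begin{proof}
For $x\in X$ and continuous $g$, uniform continuity and dominated convergence give
\[
\E g(x_t)-\int g\,d\rho\ =\ \int\E[g(x_t)-g(y_t)]\,\rho(dy)\ \longrightarrow\ 0\qquad(t\to\infty).
\]
This determines $\rho$. Taking $x\in C$ and $g=d(\cdot,C)$ gives $\int g\,d\rho=0$, so $\rho(C)=1$.
\end{proof}

\subsection{Joint stability}

\begin{defi}
A pair $z=(x,y)$ is \emph{jointly stable under $\omega$} if some open set containing both $x$ and $y$ contracts under $\omega$. Let $A_z$ be the set of such $\omega$, and put $h(z):=\PP(A_z)$.
\end{defi}

The open set need not be small or connected. To check measurability, fix a countable base $\mathcal{V}$ of non-empty open subsets of $X$ that is closed under finite unions. Any open set containing $x$ and $y$ includes a member of $\mathcal{V}$ containing both, and subsets of contracting sets contract. Hence
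\[
W\ :=\ \{(\omega,z):\omega\in A_z\}\ =\ \bigcup_{V\in\mathcal{V}}E_V\times(V\times V)\ \in\ \F_\infty\otimes\mathcal{B}(X^2).
\]

\begin{prop}\label{dichotomy}
Either $h\equiv1$, or $Z:=\{z\in X^2:h(z)=0\}$ is a (non-empty, closed) invariant set.
\end{prop}

\begin{proof}
For each $\omega$, the jointly stable pairs form an open subset of $X^2$, so $z\mapsto\ind_W(\omega,z)$ is lower semicontinuous. By Fatou's lemma, so is $h$.

If an open set $V$ contains $x_t(\omega)$ and $y_t(\omega)$ and contracts under $\theta^t\omega$, then the open set $\varphi(t,\omega)^{-1}(V)$ contains $x$ and $y$ and, by (b), contracts under $\omega$. That is, $\ind_W(\omega,z)\geq\ind_W(\theta^t\omega,z_t(\omega))$. Now $z_t$ is $\F_t$-measurable, while $\theta^t$, as a random element of $(\Omega,\F_\infty)$, is independent of $\F_t$ and has law $\PP$. So (P1) gives, for each $z$ and $t$,
\begin{equation}\label{key}
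\PP(A_z\mid\F_t)\ \geq\ h(z_t)\qquad\text{almost surely.}
\end{equation}

Suppose that $Z\neq\emptyset$. It is closed, by lower semicontinuity. For $z\in Z$, taking expectations in \eqref{key} gives $\E h(z_t)=0$, so $z_t\in Z$ almost surely. Thus $Z$ is invariant.

Suppose that $Z=\emptyset$. Being lower semicontinuous on a compact space, $h$ attains a minimum $m$, and $m>0$. For every $z$, \eqref{key} and (P2) give
\[
\ind_{A_z}\ =\ \lim_{n\to\infty}\PP(A_z\mid\F_n)\ \geq\ m\ >\ 0\qquad\text{almost surely,}
\]
and so $h(z)=1$.
\end{proof}

\section{Necessary and Sufficient Conditions for Stable Synchronisation}

\subsection{Two-point contractibility}

\begin{defi}
We call $\varphi$ \emph{two-point contractible} on an invariant set $K\subset X$ if for all distinct $x,y\in K$,
\[
\PP\big(\,d(x_t,y_t)<d(x,y)\text{ for some }t\in\T\,\big)\ >\ 0.
\]
\end{defi}

Definition~3.1.1 of [New14] has an arbitrary $\varepsilon>0$ in place of $d(x,y)$. That condition implies ours and is implied by synchronisation, so Theorem~\ref{main} holds with either definition.

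\begin{lemma}\label{diagonal}
Suppose that $K$ is the only minimal subset of $X$, and that $\varphi$ is two-point contractible on $K$. Then every invariant set $C\subset X^2$ contains $\Delta_K$.
\end{lemma}

\begin{proof}
By (I2) and (I3),
\begin{equation}\label{proj}
\text{both projections of any invariant subset of $X^2$ contain $K$.}
\end{equation}
We cut $C$ down three times. By (I1) and (I2), each new set is invariant once it is known to be non-empty.

The set $C_1:=C\cap(K\times X)$ is non-empty, by \eqref{proj} applied to $C$. The set $C_2:=C_1\cap(X\times K)$ is non-empty, by \eqref{proj} applied to $C_1$. Let $(x,y)$ minimise $d$ on the compact set $C_2\subset K\times K$. Its trajectory almost surely stays in $C_2$, so almost surely $d(x_t,y_t)\geq d(x,y)$ for all $t$. Two-point contractibility forces $x=y$. Hence $C_3:=C_2\cap\Delta_X$ is non-empty, and \eqref{proj} applied to $C_3$ gives $\Delta_K\subset C_3\subset C$.
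\end{proof}

\subsection{Main result}

\begin{thm}[Newman]\label{main}
The RDS $\varphi$ is stably synchronising if and only if
\begin{enumerate}[(i)]
\item $X$ has exactly one minimal subset $K$;
\item $\varphi$ is two-point contractible on $K$; and
\item with positive probability, some point of $K$ is asymptotically stable.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (i)--(iii). The event in (iii) is the countable union of the events $E_V$ over those $V\in\mathcal{V}$ that meet $K$. So $\PP(E_V)>0$ for one such $V$, and for $p\in V\cap K$ we have $h(p,p)\geq\PP(E_V)>0$. Thus $Z$ does not contain $\Delta_K$, and by Lemma~\ref{diagonal} it is not an invariant set. Proposition~\ref{dichotomy} gives $h\equiv1$. On the event $A_{(x,y)}$, the point $x$ is asymptotically stable and $d(x_t,y_t)\to0$. So $\varphi$ is stably synchronising.

Conversely, assume that $\varphi$ is stably synchronising. A minimal set exists by (I3), since $X$ is invariant. Two different minimal sets would be disjoint by (I1), hence a positive distance apart, and a point of one would almost surely fail to synchronise with a point of the other. This proves (i). Conditions (ii) and (iii) are immediate from the definition of stable synchronisation.
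\end{proof}

\begin{proof}[Proof of the theorem in Section~0.1]
A closed set has full $\rho$-measure exactly when it contains $\supp\rho$. So, by Lemma~\ref{support} and (I3), condition (i) of Section~0.1 says that $\supp\rho$ is the only minimal set. When this holds, the other two conditions are those of Theorem~\ref{main} with $K=\supp\rho$, and so together they are equivalent to stable synchronisation. Finally, by Lemma~\ref{unique}, synchronisation implies both condition (i) and the uniqueness of $\rho$.
\end{proof}

\begin{rmk}[Exponential rates]
Fix $\lambda>0$, and redefine ``$V$ contracts under $\omega$'' to mean
\[
\limsup_{t\to\infty}\,e^{\lambda t}\diam\varphi(t,\omega)V\ <\ \infty.
\]
In deriving $h\equiv1$ we used only three properties of contraction: $E_V\in\F_\infty$; subsets of contracting sets contract; and if $V$ contracts under $\theta^t\omega$, then $\varphi(t,\omega)^{-1}(V)$, when non-empty, contracts under $\omega$. All three still hold, for the same reasons. So assume (i) and (ii), and suppose that with positive probability some open set meeting $K$ contracts at rate $\lambda$. Then any two given points of $X$ almost surely lie in a common open set contracting at that same rate. This may be compared with Proposition~1.1 of [GS23], which assumes almost sure exponential contraction near every point.
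\end{rmk}

\subsection*{References}

\begingroup
\setlength{\parindent}{0pt}
\setlength{\parskip}{0.7em}

{[Bax91]} Baxendale, P.~H., Statistical equilibrium and two-point motion for a stochastic flow of diffeomorphisms, \emph{Spatial Stochastic Processes} (Progress in Probability \textbf{19}), 1991, pp189--218.

{[BS88]} Baxendale, P.~H., Stroock, D.~W., Large deviations and stochastic flows of diffeomorphisms, \emph{Probability Theory and Related Fields} \textbf{80}(2), 1988, pp169--215.

{[BM24]} Barrientos, P.~G., Malicet, D., Mostly contracting random maps, arXiv:2412.03729.

{[GS23]} Gelfert, K., Salcedo, G., Synchronization rates and limit laws for random dynamical systems, arXiv:2311.11338.

{[Hom13]} Homburg, A.~J., Synchronization in minimal iterated function systems on compact manifolds, arXiv:1303.6054.

{[Mal17]} Malicet, D., Random walks on $\mathrm{Homeo}(S^1)$, \emph{Communications in Mathematical Physics} \textbf{356}, 2017, pp1083--1116; arXiv:1412.8618.

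{[New14]} Newman, J., Necessary and sufficient conditions for stable synchronisation in random dynamical systems, arXiv:1408.5599.

{[New20]} Newman, J., Synchronisation of almost all trajectories of a random dynamical system, \emph{Discrete and Continuous Dynamical Systems} \textbf{40}(7), 2020, pp4163--4177.

{[Wil91]} Williams, D., \emph{Probability with Martingales}, Cambridge University Press, 1991.

\endgroup

\end{document}
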